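\documentclass[12pt,letterpaper]{article}
\usepackage[margin=.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\normal}{\mathcal{N}}
\newcommand{\evol}{\mathcal{M}}
\newcommand{\obs}{\mathcal{H}}
\newcommand{\tv}{d_{\mathrm{TV}}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title{Asymptotically exact ensemble Kalman inference for parameters of high-dimensional hierarchical space-time models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study inference on the static parameters of nonlinear, non-Gaussian state-space models observed on a growing space-time window. Likelihood theory for such models usually requires the hidden process to mix conditionally on the data, which can fail in high dimensions even for independent states. We show that unconditional mixing, with ordinary smoothness and identifiability, is enough. Averages of local functions of the data then carry all of the Fisher information. For almost every parameter value, the model is locally asymptotically normal, the maximum likelihood estimator is asymptotically normal and efficient, and the Bernstein--von Mises theorem holds. An example shows that the exceptional null set cannot be removed. As a consequence, after a pilot search of negligible cost, a single ensemble Kalman update approximates the exact full-data posterior of the parameters to any prescribed accuracy in total variation. The model is used only as a black-box simulator, and the ensemble size does not grow with the state dimension or the time horizon.
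\end{abstract}

\noindent{\it Keywords:} Bernstein--von Mises theorem; data assimilation; Fisher information; hidden Markov models; random fields; simulation-based inference

\section{Introduction}

\subsection{Parameter inference in state-space models}

The likelihood of a spatio-temporal state-space model is an integral over a very large hidden field. Katzfuss, Stroud and Wikle (2020) describe the resulting dilemma. Particle estimates of the likelihood lead to exact Bayesian inference, but need an ensemble that is exponentially large in the dimension. The ensemble Kalman filter (EnKF) gives a stable estimate with an ensemble that, in their analytic example, grows linearly, but it targets the wrong posterior when the evolution is nonlinear (see also Drovandi et al., 2022). We ask whether the correct posterior of the parameters can be obtained from a number of model runs that does not grow at all.

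Existing guarantees do not settle this. Recent dimension-robust results for the localized EnKF compare it with the Kalman filter in linear models (Cheng, Sanz-Alonso and Waniorek, 2026). Block particle methods apply to nonlinear models, and have been analyzed under weak interactions (Rebeschini and van Handel, 2015a; Finke and Singh, 2017; Ning and Ionides, 2023). They make the error \emph{per site} small. A posterior based on $n$ observations has width $n^{-1/2}$, so a small fixed bias eventually displaces it completely.

There is also a more basic gap, in that little is known about the exact posterior itself. For hidden Markov chains, asymptotic normality has been proved for finite state spaces (Bickel and Ritov, 1996; Bickel, Ritov and Ryd\'en, 1998; de Gunst and Shcherbakova, 2008) and for transition densities bounded above and below (Jensen and Petersen, 1999; Douc, Moulines and Ryd\'en, 2004). These proofs use the fact that the hidden chain forgets its past \emph{conditionally on the data}. Consistency is known without this property, for general hidden Markov chains (Douc et al., 2011) and for partially observed Gibbs fields (Comets and Gidas, 1992). Gaussian fields can be treated through their explicit likelihood (Mardia and Marshall, 1984). We know of no general asymptotic normality theorem for hidden non-Gaussian fields. The classical route to one is blocked, because conditioning on data can create phase transitions in an independent field (Rebeschini and van Handel, 2015b).

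\subsection{Hierarchical state-space models on a lattice}\label{sec:model}

Our main application is a stationary version of the hierarchical state-space model (HSSM) of Katzfuss et al.\ (2020). Write $v=(t,l)$ for a time $t\in\Z$ and a location $l\in\Z^d$. Each site carries finite-dimensional vectors $x_v,y_v,z_v$, with
\begin{align}
\text{Transformation:}&& z_v\mid y_v&\sim\phi(\cdot\mid y_v),\label{eq:trans}\\
\text{Observation:}&& y_v\mid x,\lambda,\theta&\sim\normal\big(\obs_\theta(x_t)_l,\ \lambda_v\mathbf R_\theta\big),\\
\text{Evolution:}&& x_t&=\evol_\theta(x_{t-1})+\mathbf A_\theta\,\omega_t,\label{eq:evo}\\
\text{Parameter:}&& \theta&\sim\pi.\label{eq:par}
\end{align}
The first two levels act independently across sites, and the $\omega_v$ are iid standard normal. The kernel $\phi$ is arbitrary but free of $\theta$. It may threshold the data, produce counts, or delete observations at random. The scales $\lambda_v$ are iid, free of $\theta$, and such that $1/\lambda_v$ has all moments. This allows normal and Student $t$ errors.

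The operators $\obs_\theta$ and $\evol_\theta$ commute with spatial shifts and have finite range. The former is smooth in $(\theta,x)$ and the latter in $\theta$. Both operators, and each of these derivatives, are bounded by polynomials in $x$. The matrix $\mathbf R_\theta$ is smooth and positive definite. The operator $\mathbf A_\theta$ is a spatial convolution whose kernel is smooth in $\theta$ and decays exponentially, as does each of its derivatives. The case $d=0$ is an ordinary state-space model of fixed dimension.

\subsubsection{Examples}

\begin{example}[Counts, rainfall and heavy tails]\label{ex:counts}
Take a tridiagonal linear evolution with $|\gamma_1|+|\gamma_2|+|\gamma_3|<1$ and spatially correlated innovations, together with Poisson, thresholded or $t$-distributed data. The parameter may contain the $\gamma_i$, both noise variances and the correlation range.
\end{example}

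\begin{example}[Chaotic evolution]\label{ex:lorenz}
Take $d=0$, let $\evol_\theta$ be $\theta$ times the time-$0.2$ flow of the 40-variable Lorenz-96 system, and let $\mathbf A_\theta$ be invertible. The energy inequality gives $|\evol_\theta(x)|\le|\theta|e^{-0.2}|x|+C$. We take $|\theta|<e^{0.2}$.
\end{example}

\begin{example}[A parameter invisible to the EnKF likelihood]\label{ex:blind}
Let $x_v=(a_v,b_v)$ and $\mathbf A_\theta=\mathbf I$. At each location let
\[
\evol_\theta(a,b)=\big(0,\ a\cos\theta+2^{-1/2}(a^2-1)\sin\theta\big),\qquad\theta\in[0,1],
\]
and observe $b_v$ with standard normal error. The forecast means and covariances are free of $\theta$, so the large-ensemble EnKF likelihood is flat. Yet $\theta$ is identified by the third moment of the data, which is $\sqrt2(3\sin\theta-\sin^3\theta)$.
\end{example}

Our general assumptions also cover models not written in the form \eqref{eq:trans}--\eqref{eq:par}.

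\begin{example}[An unstable filter]\label{ex:rvh}
Place iid uniform signs on $\Z^2$. Observe the product of the signs across each edge, flipped independently with probability $\theta\in(0,1/2)$. For small $\theta$ the filter does not forget its initial condition (Rebeschini and van Handel, 2015b, Section 3). The product of the four observations around a unit square has mean $(1-2\theta)^4$, which identifies $\theta$.
\end{example}

\subsection{Local statistics}

The usual way to localize a score function is to cut the data into blocks and show that the cuts do not matter. That requires conditional mixing. We compare in the opposite direction. The score of the \emph{entire} observation window is itself a local statistic from the point of view of a much larger window. Separated translates of it are nearly uncorrelated, by unconditional mixing alone. So no large window can hold appreciably more information per site than the supremum attained by averages of local statistics. A fixed local statistic that nearly attains this supremum must then be close to the score in mean square.

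This is a superadditivity argument. Related ideas are the preservation of local asymptotic normality under loss of information (Le Cam and Yang, 1988), the use of a tractable subset of the data to prove consistency (Jiang, 2013), and the locality of posterior marginals on amenable graphs at almost every level of side information (El Alaoui and Montanari, 2019).

\subsection{Overview and contributions}

Section \ref{sec:review} recalls the ensemble Kalman update for parameters, and Section \ref{sec:prelim} gives our assumptions. Section \ref{sec:theory} shows that the Fisher information is local (Theorem \ref{thm:info}) and derives the asymptotic theory of the exact likelihood (Theorem \ref{thm:lan}). Section \ref{sec:method} shows that an ensemble Kalman update computes the exact posterior to any accuracy at linear cost (Theorem \ref{thm:enk}). Section \ref{sec:limits} gives two examples that mark the limits of the results, and Section \ref{sec:concl} concludes. The proofs are in Appendix \ref{app}.

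\section{Review of the ensemble Kalman update for parameters}\label{sec:review}

Let $s=s(z)$ be a vector of summaries of the data. Given parameter values $\theta^{(1)},\dots,\theta^{(N)}$ and summaries $s^{(j)}$ simulated under them, the stochastic ensemble Kalman update is
\begin{equation}\label{eq:update}
\theta^{(j)}_{\mathrm a}=\theta^{(j)}+\widehat C_{\theta s}\widehat C_{ss}^{-1}\big(s(z)-s^{(j)}\big),
\end{equation}
where $\widehat C$ denotes a sample covariance. State augmentation corresponds to $s(z)=z$, and it cannot learn a parameter that is uncorrelated with the data.

With nonlinear summaries, \eqref{eq:update} is the regression adjustment of Beaumont, Zhang and Balding (2002). This link between the EnKF and approximate Bayesian computation is due to Nott, Marshall and Ngoc (2012); see also Duffield and Singh (2022). Such methods, like synthetic likelihood (Wood, 2010), approximate the posterior \emph{given the summaries} (Li and Fearnhead, 2018). Moment methods are known to lose no information when the score lies in the closed span of the summaries (Gallant and Long, 1997; Carrasco and Florens, 2014). What we add is a proof that local summaries have this property in every model satisfying the assumptions below, and that the full-data posterior is then recovered.

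\section{Preliminaries}\label{sec:prelim}

\subsection{Assumptions}

Let $\Theta\subset\R^k$ be a compact box with nonempty interior, and let the prior $\pi$ have a continuous positive density on it. Under $P_\theta$, the data $(z_v)_{v\in\Z^D}$ form a stationary field with values in a Polish space. For the HSSM, $D=d+1$.

We observe $z_\Lambda$ on a box $\Lambda$ with $n$ sites, and write $P_\theta^\Lambda$ for its law. Limits are taken along any sequence of boxes with $n\to\infty$ whose shortest side is at least $n^\beta$, for some fixed $\beta\in(0,1/D]$. Distances in $\Z^D$ are in the maximum norm, and $\Lambda^{+w}$ is $\Lambda$ enlarged by $w$ on every side. The symbol $\rho$ denotes a nonincreasing function with $\rho(r)=O(r^{-a})$ for every $a$. It and the constants $C$ may change from line to line. In the assumptions they depend neither on $\theta$ nor on the sets involved.

\begin{assumption}[Mixing of the data]\label{as:mix}
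For finite sets $V_1,V_2$ and events $U_i$ determined by $z_{V_i}$,
\[
|P_\theta(U_1\cap U_2)-P_\theta(U_1)P_\theta(U_2)|\le(|V_1|+|V_2|)\,\rho\big(\dist(V_1,V_2)\big).
\]
\end{assumption}

The second assumption says that the model would be smooth if its latent variables were visible. It allows a buffer of width $w$ for spinning up the simulation.

\begin{assumption}[Smooth complete-data model]\label{as:smooth}
For every box $\Lambda$ and integer $w\ge1$ there are positive densities $q_\theta$ on some sample space, three times continuously differentiable in $\theta$, and a statistic on that space, not involving $\theta$, whose law $Q^w_\theta$ satisfies $\tv(Q_\theta^w,P_\theta^\Lambda)\le|\Lambda|\rho(w)$. With $n_w=|\Lambda^{+w}|$,
\[
\int|\nabla\log q_\theta|^a\,q_\theta\le C_a\,n_w^{a/2}\quad(a\ge2),\qquad\quad\int|\partial q_\theta|\le C\,n_w^3
\]
for every partial derivative $\partial$ in $\theta$ of order at most three.
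\end{assumption}

An event or function is \emph{local} if it depends on finitely many $z_v$. Probabilities of local events are differentiable in $\theta$ by Proposition \ref{prop:score} below.

\begin{assumption}[Identifiability]\label{as:id}
The map $\theta\mapsto P_\theta$ is one-to-one. For almost every $\theta$ and every $u\ne0$, some local event $U$ has $u'\nabla P_\theta(U)\ne0$.
\end{assumption}

None of these assumptions concerns the distribution of the states given the data. For the HSSM, the first two follow from stability of the evolution alone.

\begin{prop}\label{prop:hssm}
The stationary HSSM \eqref{eq:trans}--\eqref{eq:par} satisfies Assumptions \ref{as:mix} and \ref{as:smooth} in each of the following cases, where all bounds are uniform in $\theta$.
\begin{itemize}
\item[(a)] The state $x_v$ is a function of $(\theta,\omega)$ that is $C^3$ in $\theta$. It and these derivatives have bounded moments of every order. It lies within $\rho(r)$ in $L^2$ of a function of the noise within distance $r$ of $v$.

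This is so if $\evol_\theta$ is smooth in $(\theta,x)$ with polynomially bounded derivatives and $\sum_l\sup_{\theta,x}\|\partial\evol_\theta(x)_0/\partial x_l\|<1$.
\item[(b)] $d=0$, $\mathbf A_\theta$ is invertible, and $|\evol_\theta(x)|\le\kappa|x|+C$ with $\kappa<1$.
\item[(c)] $\mathbf A_\theta=\sigma_\theta\mathbf I$ with $\sigma_\theta>0$, and $\evol_\theta$ and its $\theta$-derivatives are bounded. The evolution can be generated by a finite-range update rule, driven by iid variables, under which $x_{0,0}$ depends on the state at time $-r$ with probability at most $\rho(r)$.
\end{itemize}
\end{prop}

Examples \ref{ex:counts} and \ref{ex:blind} fall under (a), and Example \ref{ex:lorenz} under (b). Example \ref{ex:rvh} satisfies all three assumptions directly: the data are finitely dependent, and the signs and flips serve as complete data. In case (a) the number of time points may also be held fixed, by taking $D=d$ and regarding the series at one location as one observation. A single time point gives spatial generalized linear mixed models.

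From now on, Assumptions \ref{as:mix}--\ref{as:id} are in force.

\subsection{Local averages and the score}

Let $f$ be a bounded local function, possibly vector-valued, and let $\tau_v$ be the shift by $v$. Put
\[
m_f(\theta)=\E_\theta f,\qquad\Sigma_\theta(f)=\sum_{v\in\Z^D}\cov_\theta(f,f\circ\tau_v),\qquad F_n=\sum_v f\circ\tau_v,
\]
where the last sum runs over the $n(1-o(1))$ translates that are determined by $z_\Lambda$.

\begin{prop}\label{prop:clt}
The matrix $\Sigma_\theta(f)$ is continuous in $\theta$, and $\cov_\theta(F_n)/n\to\Sigma_\theta(f)$ uniformly. Every moment of $(F_n-\E_\theta F_n)/\sqrt n$ is bounded uniformly in $n$ and $\theta$. Under any sequence $\theta_n\to\theta$, this normalized sum converges in law to $\normal(0,\Sigma_\theta(f))$.
\end{prop}

\begin{prop}\label{prop:score}
For every box, $\theta\mapsto P^\Lambda_\theta$ is $C^2$ in total variation. Hence each $m_f$ is $C^2$. For boxes with shortest side at least $n^\beta$, the score $S_n(\theta)=d(\nabla P_\theta^\Lambda)/dP_\theta^\Lambda$ exists and satisfies
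\begin{equation}\label{eq:moments}
\E_\theta|S_n(\theta)|^a\le C_a\,n^{a/2}\qquad(a\ge2).
\end{equation}
The likelihood has a version $L_n(\theta)$ that is continuous in $\theta$. For every $r>k$ and almost all data, $L_n^{1/r}$ belongs to the Sobolev space $W^{1,r}(\Theta)$ and has gradient $r^{-1}L_n^{1/r}S_n$.
\end{prop}

\section{Likelihood theory without filter stability}\label{sec:theory}

\subsection{The Fisher information is local}

Let $I_n(\theta)=\cov_\theta S_n(\theta)$ be the Fisher information of the observed data. For $u\in\R^k$ and a real bounded local function $f$, define
\[
\Psi_\theta(u,f)=2u'\nabla m_f(\theta)-\Sigma_\theta(f).
\]
Maximizing over multiples of $f$ gives $(u'\nabla m_f)^2/\Sigma_\theta(f)$. This is the information per site available to the method of moments based on $f$.

\begin{theorem}\label{thm:info}
For every $\theta\in\Theta$ the limit $J(\theta)=\lim I_n(\theta)/n$ exists, and
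\begin{equation}\label{eq:variational}
u'J(\theta)u=\sup\{\Psi_\theta(u,f):f\text{ bounded and local}\}.
\end{equation}
Moreover, uniformly over $\theta\in\Theta$ and unit vectors $u$,
\begin{equation}\label{eq:onesided}
u'I_n(\theta)u/n\le u'J(\theta)u+o(1).
\end{equation}
\end{theorem}

By \eqref{eq:moments} and \eqref{eq:variational}, $\tr J$ is bounded and lower semicontinuous. Call $\theta_0$ \emph{regular} if it is an interior point of $\Theta$, the matrix $J(\theta_0)$ is nonsingular, and $\theta_0$ is a Lebesgue point of $\tr J$. The last condition holds wherever $\tr J$ is continuous. By Assumption \ref{as:id}, \eqref{eq:variational} and the Lebesgue differentiation theorem, \emph{almost every $\theta_0$ is regular}.

\subsection{The exact likelihood and posterior}

Let $\Pi_n$ be the posterior distribution of $\theta$ given all of $z_\Lambda$.

\begin{theorem}\label{thm:lan}
Let $\theta_0$ be regular, and put $J=J(\theta_0)$ and $\Delta_n=S_n(\theta_0)/\sqrt n$. Under $P_{\theta_0}$, we have $\Delta_n\Rightarrow\normal(0,J)$, and the following limits hold in probability.
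\begin{itemize}
\item[(i)] For every $R<\infty$,
\[
\sup_{|h|\le R}\Big|\log\frac{L_n(\theta_0+h/\sqrt n)}{L_n(\theta_0)}-h'\Delta_n+\tfrac12h'Jh\Big|\to0.
\]
\item[(ii)] Any maximizer $\hat\theta_n$ of $L_n$ over $\Theta$ satisfies $\sqrt n(\hat\theta_n-\theta_0)-J^{-1}\Delta_n\to0$.
\item[(iii)] $\tv\big(\Pi_n,\ \normal(\theta_0+J^{-1}\Delta_n/\sqrt n,\ J^{-1}/n)\big)\to0$.
\end{itemize}
\end{theorem}

The theorem covers Example \ref{ex:rvh} on both sides of its phase transition, and non-compact hidden Markov chains such as Example \ref{ex:lorenz}. Unlike the classical results, it excludes a null set of parameter values. This set has prior probability zero, and Section \ref{sec:limits} shows that it can be nonempty.

\section{An ensemble Kalman technique for the exact posterior}\label{sec:method}

\subsection{The algorithm}

Fix a countable algebra that generates the Borel sets of the observation space. Let $f_1,f_2,\dots$ enumerate the indicators of the events $\{z_{v_1}\in B_1,\dots,z_{v_j}\in B_j\}$ with all $B_i$ in this algebra. Let $s(z)\in\R^p$ contain the averages of $f_1,\dots,f_p$ over their translates inside the window. Thus $s$ records how often $p$ local patterns occur. The list of patterns does not depend on the model. We rescale $\Theta$ to have diameter at most one.

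\begin{framed}
\noindent\textbf{Algorithm 1: Ensemble Kalman update on local patterns}
\begin{enumerate}
\item \textbf{Pilot step.} Start from any $\tilde\theta_0\in\Theta$. For $i=0,\dots,\lceil0.4\log_2n\rceil-1$:
\begin{enumerate}
\item Cover $\{\theta\in\Theta:|\theta-\tilde\theta_i|\le2^{-i}\}$ to within $2^{-i}/\log n$ by $O(\log^kn)$ of its points.
\item At each of these points, simulate data on a cube of about $n^{0.9}$ sites.
\item Let $\tilde\theta_{i+1}$ be the point whose simulated summary is nearest to $s(z)$.
\end{enumerate}
Call the final value $\tilde\theta$.
\item \textbf{Forecast step.} Independently for $j=1,\dots,N$, draw $\xi_j\sim\normal_k(0,\mathbf I)$ and $\zeta_j\sim\normal_p(0,\mathbf I)$. Set $\theta^{(j)}=\tilde\theta+n^{-1/3}\xi_j$, projected onto $\Theta$ if necessary. Simulate $z^{(j)}\sim P^\Lambda_{\theta^{(j)}}$, and set $s^{(j)}=s(z^{(j)})+(np)^{-1/2}\zeta_j$.
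\item \textbf{Update step.} Apply \eqref{eq:update}. Return the normal distribution $\widehat\Pi_n$ with the sample mean and sample covariance of the updated ensemble.
\end{enumerate}
\end{framed}

\subsection{Properties of the algorithm}

\subsubsection{Convergence}

\begin{theorem}\label{thm:enk}
There is an absolute constant $C$ with the following property. For every regular $\theta_0$ there are numbers $\epsilon_p(\theta_0)$, tending to zero as $p\to\infty$, such that for all $N\ge2p+4$,
\begin{equation}\label{eq:main}
\limsup_{n\to\infty}\ \E_{\theta_0}\,\tv(\widehat\Pi_n,\Pi_n)\le C\sqrt{kp/N}+\epsilon_p(\theta_0).
\end{equation}
Consequently, for every $\epsilon>0$ there are $p$ and $N$, not depending on $n$, such that for all large $n$,
\begin{equation}\label{eq:bayes}
\int\E_\theta\,\tv(\widehat\Pi_n,\Pi_n)\,\pi(d\theta)\le\epsilon.
\end{equation}
\end{theorem}

The algorithm sees the data only through $s(z)$. By convexity of $\tv$ and the triangle inequality, \eqref{eq:bayes} implies that the posterior given $s(z)$ is within $2\epsilon$ of $\Pi_n$ on average. In this sense local pattern frequencies are asymptotically sufficient. This conclusion applies equally to the target of any other method based on these summaries.

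\subsubsection{Computational cost}

The pilot step simulates $O(n^{0.9}\log^{k+1}n)=o(n)$ sites in total. The forecast step makes $N$ full model runs, which can be done in parallel. For fixed $p$ and $N$, the remaining work is $O(n)$. No densities, derivatives or state estimates are needed. Exact simulation may be replaced by any spin-up scheme whose total variation errors, summed over all calls, tend to zero.

In the worst case over models, no black-box method improves on the order $N^{-1/2}$ in \eqref{eq:main}.

\begin{prop}\label{prop:lower}
Let $\pi$ be uniform on $[-1,1]$ and let $\theta_0=0$. Consider the two models with iid data $z_v\sim\normal(\theta+b,1)$, where $b\in\{0,(nN)^{-1/2}\}$. Suppose a method learns about the model only from the data and from simulations of at most $Nn$ sites in total, at adaptively chosen parameter values. Then, for all large $n$, its expected total variation error is at least $0.05/\sqrt N$ in one of the two models.
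\end{prop}

\section{Examples showing the limits of the results}\label{sec:limits}

In both examples $D=1$, $\Theta=[-1,1]$, and $\eta_v,\eta_v'$ are iid $\normal(\theta,1)$. The data are finitely dependent, the complete-data model is smooth, and $\eta'_v$ is observed. So Assumptions \ref{as:mix}--\ref{as:id} hold.

\begin{example}[The exceptional set can be nonempty]
Let $x_v$ be iid uniform signs, and let $z_v=(x_vx_{v+1},\,x_v\eta_v,\,\eta_v')$. The first coordinate determines $x$ up to a global sign. Therefore
\[
L_n(h/\sqrt n)/L_n(0)=\cosh(hW)\exp(hW'-h^2),
\]
where $W=n^{-1/2}x_1\sum\eta_v$ and $W'=n^{-1/2}\sum\eta_v'$ are independent standard normal variables under $\theta_0=0$. The limiting posterior of $h$ is a mixture of two normal distributions with means $(W'\pm W)/2$. So parts (i) and (iii) of Theorem \ref{thm:lan} fail at $\theta_0=0$, although $J(0)=1$.
\end{example}

\begin{example}[One boundary value can double the information]\label{ex:boundary}
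Let $z_v=(\eta_v-\eta_{v-1},\,\eta_v')$ for $v=1,\dots,n$. The differences have a law free of $\theta$, so $I_n=n$. If the single value $\eta_0$ is also revealed, then every $\eta_v$ is determined and the information becomes $2n+1$. Thus our assumptions do not make boundary effects negligible, and it matters that the data are a window of a stationary field.
\end{example}

\section{Conclusions}\label{sec:concl}

For smooth, identifiable and mixing hidden space-time models, asymptotically exact Bayesian inference on static parameters needs neither a stable filter nor a likelihood estimate. The information about the parameters lies in local averages, and an ensemble Kalman update of bounded size extracts it to any prescribed accuracy.

The results have clear limits. They are asymptotic, and they give no rate for $\epsilon_p$, so the number of patterns needed depends on the model and may be large. We have not tested the algorithm numerically. Mixing of the unconditioned model is assumed, and we have not verified it for spatially extended chaotic systems beyond Proposition \ref{prop:hssm}(c). Inference on the states, time-varying parameters, and data that reach a known boundary as in Example \ref{ex:boundary} are not treated.

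\appendix
\section{Proofs}\label{app}

We use two standard inequalities. The first is the Landau--Kolmogorov inequality on the box $\Theta$,
\begin{equation}\label{eq:interp}
\|g\|_{C^2}\le C\|g\|_{C^0}^{1/3}\|g\|_{C^{2,1}}^{2/3},
\end{equation}
together with its higher-order analogues. The second is Morrey's inequality. If $r>k$, $B\subset\R^k$ is a ball or a box, and $g\in W^{1,r}(B)$, then $g$ has a continuous representative and
\begin{equation}\label{eq:morrey}
\sup_{h,h'\in B}|g(h)-g(h')|^r\le C_B\int_B|\nabla g|^r,\qquad\sup_B|g|^r\le C_B\int_B\big(|g|^r+|\nabla g|^r\big).
\end{equation}
Controlling a likelihood through its $r$th root is a device of Ibragimov and Has'minskii (1981).

\begin{proof}[Proof of Proposition \ref{prop:hssm}]
(a) Let $\mu_v=\obs_\theta(x_t)_l$. Replace each state in this expression by its conditional expectation given the noise within distance $r$ of its site, and call the result $\mu_v^r$. The Jensen and Cauchy--Schwarz inequalities give $\E|\mu_v-\mu_v^r|\le C\rho(r)$. Using $\mu_v^r$ in place of $\mu_v$ changes the conditional law of $y_v$ by at most $C|\mu_v-\mu_v^r|/\sqrt{\lambda_v}$ in total variation. So it changes the law of $z_{V_1\cup V_2}$ by at most $C(|V_1|+|V_2|)\rho(r)$. After the change, $z_{V_1}$ and $z_{V_2}$ are independent if $\dist(V_1,V_2)>2r+C$. This gives Assumption \ref{as:mix}.

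For Assumption \ref{as:smooth}, take $(\omega,\lambda,y_\Lambda,z_\Lambda)$ as complete data, so that $Q^w_\theta=P_\theta^\Lambda$. Relative to a measure free of $\theta$, the density $q_\theta$ is the product of the normal densities of the $y_v$. Each derivative of $\log q_\theta$ of order one to three is a sum of $|\Lambda|$ terms with bounded moments of every order. For the first derivative the terms are martingale differences, and Burkholder's inequality gives the first bound. The second bound holds because $\partial q_\theta/q_\theta$ is a polynomial of degree at most three in these derivatives.

Now suppose the sum in the sufficient condition equals $\kappa<1$. Let $x^{[j]}_v$ be the state obtained by starting from zero $j$ steps earlier, and let $\|\cdot\|_a$ be the $L^a$ norm of the supremum over $\theta$. Differentiating \eqref{eq:evo} bounds $\|\partial x^{[j+1]}_v\|_a$ by $\kappa\|\partial x_v^{[j]}\|_a$ plus moments of the noise and of derivatives of lower order. By induction on the order, all these norms are bounded in $j$. Also $\|x_v^{[j+1]}-x_v^{[j]}\|_a\le C\kappa^j$. By interpolation, the derivatives converge geometrically too, so the limit has the required smoothness and moments. Truncating the kernel of $\mathbf A_\theta$ at range $j$ changes $x_v^{[j]}$ by an exponentially small amount, and leaves a function of the noise within distance $Cj$.

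(b) The function $|x|$ satisfies a geometric drift condition. The normal transition densities have a common minorant on each ball of starting points. Both facts are uniform in $\theta$. By Harris's theorem (Hairer and Mattingly, 2011), the law after $r$ steps from $x$ is within $C(1+|x|)e^{-cr}$ of the stationary law. Split $V_1\cup V_2$ into maximal runs belonging to one set. Making the runs independent costs at most $Ce^{-c\dist(V_1,V_2)}$ per gap in total variation, which gives Assumption \ref{as:mix}.

As complete data, take all variables of the model started from zero $w$ steps before $\Lambda$. The resulting error is at most $Ce^{-cw}$. The density is a product of normal transition and observation densities, and the states have bounded moments of every order. The two bounds follow as in (a).

(c) Except with probability $\rho(r)$, the state $x_v$ equals a function of the driving variables within distance $Cr$. This gives Assumption \ref{as:mix}. As complete data, take the states, scales and observations of the model run on $\Lambda^{+w}$, with the states outside set to zero. The same coupling bounds the error by $|\Lambda|\rho(w)$ for a new $\rho$. The density bounds follow as in (b), with the sites ordered by time.
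\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:clt}]
It suffices to treat real $f$. Any $j$ sites with diameter $\delta$ can be split into two groups at distance at least $\delta/j$. The joint cumulant of the corresponding translates of $f$ is a polynomial in their joint moments, and it would vanish if the groups were independent. By Assumption \ref{as:mix}, it is therefore $O(\delta^{-a})$ for every $a$, uniformly in $\theta$. With one site fixed, the number of configurations of diameter $\delta$ is polynomial in $\delta$. So each cumulant of $F_n$ is $O(n)$.

This bounds the moments of the normalized sum, and shows that its cumulants of order three and higher tend to zero. For $j=2$ it shows that the series defining $\Sigma_\theta(f)$ converges uniformly and that $\var_\theta(F_n)/n\to\Sigma_\theta(f)$ uniformly. The terms of the series are continuous by Proposition \ref{prop:score}, whose proof does not use the present result. The method of moments gives the normal limit.
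\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:score}]
By Fubini's theorem, $\theta\mapsto Q_\theta^w$ is $C^{2,1}$ in total variation, with norm at most $Cn_w^3$. Applying \eqref{eq:interp} to the probability of each event gives
\[
\|Q^{w+1}-Q^w\|_{C^2}\le C\,(n\rho(w))^{1/3}\,n_{w+1}^2.
\]
The right side is summable in $w$, so the limit $P^\Lambda$ is $C^2$.

Let the shortest side be $b\ge n^\beta$. For $w\ge b$, both $n$ and $n_{w+1}$ are bounded by a fixed polynomial in $w$. Hence $\|P^\Lambda-Q^w\|_{C^2}\le C_aw^{-a}$ for every $a$, with $C_a$ independent of the box.

Fix $\epsilon\in(0,1/2)$. Let $U$ be an event with $P_\theta^\Lambda(U)\le\delta$, where $0<\delta\le1$, and take $w=\lceil b\delta^{-\epsilon}\rceil$. Then $\|P^\Lambda-Q^w\|_{C^2}\le C\delta$ and $n_w\le n(1+2w/b)^D\le Cn\delta^{-\epsilon D}$. H\"older's inequality in the complete-data model gives
\[
|\nabla P_\theta^\Lambda(U)|\le Cn_w^{1/2}\,Q_\theta^w(U)^{1-\epsilon}+C\delta\le C\sqrt n\,\delta^{1-\epsilon(1+D/2)}.
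\]
Thus $|\nabla P^\Lambda_\theta(U)|\le C_\gamma\sqrt n\,P^\Lambda_\theta(U)^\gamma$ for every $\gamma\in(0,1)$. In particular the score exists. Take $U$ to be the event that one coordinate of $\pm S_n(\theta)$ exceeds $x\sqrt n$. We obtain $P_\theta^\Lambda(U)\le(C_\gamma/x)^{1/(1-\gamma)}$, which proves \eqref{eq:moments}.

The family $P_\theta^\Lambda$ is continuous in total variation, so it is dominated by a countable mixture $\nu$ of its members. The densities form a $C^1$ map into $L^1(\nu)$. By Fubini's theorem, for $\nu$-almost all data they lie in $W^{1,1}(\Theta)$, with gradient $L_nS_n$, and $\int L_n|S_n|^r\,d\theta<\infty$. Apply the chain rule to $(L_n+\epsilon)^{1/r}$ and let $\epsilon\downarrow0$ to obtain the Sobolev statement. By \eqref{eq:morrey} there is a continuous representative, and its supremum over $\theta$ is $\nu$-integrable. It is therefore continuous in $L^1(\nu)$, and so it is a density of $P_\theta^\Lambda$ for every $\theta$.
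\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:info}]
Write $J_\theta(u)$ for the supremum in \eqref{eq:variational}. It is homogeneous of degree two in $u$, so we take $|u|=1$.

\emph{Lower bound.} Fix a real bounded local $f$. We have $\cov_\theta(S_n,F_n)=\nabla\E_\theta F_n=n(1-o(1))\nabla m_f(\theta)$. Expanding the square and using Proposition \ref{prop:clt} gives, uniformly in $\theta$,
\begin{equation}\label{eq:square}
\frac1n\,\E_\theta\big(u'S_n(\theta)-(F_n-\E_\theta F_n)\big)^2=\frac{u'I_n(\theta)u}{n}-\Psi_\theta(u,f)+o(1).
\end{equation}
The left side is nonnegative. Hence $\liminf u'I_n(\theta)u/n\ge J_\theta(u)$.

\emph{Upper bound.} Fix $\theta$ and the window $\Lambda$, with sides $b_1,\dots,b_D$. Let $g$ be $u'S_n(\theta)$ clipped to $[-n,n]$. This is a bounded local function, which we hold fixed when differentiating its mean. By \eqref{eq:moments}, $\E_\theta(g-u'S_n)^2\le n^{-2}\E_\theta|S_n|^4\le C$. Therefore
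\begin{equation}\label{eq:clip}
u'\nabla m_g(\theta)=\E_\theta[g\,u'S_n]=u'I_nu+O(\sqrt n),\qquad\var_\theta g=u'I_nu+O(\sqrt n).
\end{equation}

Let $w=\lceil(\min_ib_i)^{1/2}\rceil$. The sublattice $\Gamma=\prod_i(b_i+w)\Z$ has index $n^+=\prod_i(b_i+w)=n(1+o(1))$. Its point with integer coordinates $j\in\Z^D$ moves $\Lambda$ to a box at distance at least $w|j|_\infty$ from $\Lambda$. Since $w\ge n^{\beta/2}$, Assumption \ref{as:mix} gives
\[
\sum_{v\in\Gamma\setminus\{0\}}|\cov_\theta(g,g\circ\tau_v)|\le Cn^3\sum_{j\ne0}\rho(w|j|_\infty)=o(1).
\]

Now sum $g\circ\tau_v$ over a box made of $M^D$ cells of $\Gamma$, and split the sum into the $n^+$ cosets of $\Gamma$. Each part has variance at most $M^D(\var_\theta g+o(1))$. By Minkowski's inequality, the whole sum has variance at most $(n^+)^2M^D(\var_\theta g+o(1))$. Divide by the number $n^+M^D$ of terms and let $M\to\infty$, with $n$ fixed. This yields
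\[
\Sigma_\theta(g)\le n^+\big(\var_\theta g+o(1)\big).
\]
Together with \eqref{eq:clip}, it gives
\[
J_\theta(u)\ge\Psi_\theta(u,g/n^+)\ge\frac{u'I_n(\theta)u-O(\sqrt n)}{n^+}=\frac{u'I_n(\theta)u}{n}-o(1).
\]
The last step uses $u'I_nu\le Cn$. All error terms are uniform in $\theta$ and $u$.

The two bounds show that $u'I_n(\theta)u/n\to J_\theta(u)$. Polarization gives the matrix limit, and the last display is \eqref{eq:onesided}.
\end{proof}

In the remaining proofs, $\theta_0$ is regular and $J=J(\theta_0)$. For the first $p$ patterns, put
\[
m(\theta)=\E_\theta s,\qquad\Sigma=\Sigma_{\theta_0}\big((f_1,\dots,f_p)'\big),\qquad\Omega=\Sigma+p^{-1}\mathbf I,\qquad J_p=G'\Omega^{-1}G,
\]
where $G$ is the $p\times k$ Jacobian of $m$ at $\theta_0$.

\begin{lemma}\label{lem:patterns}
We have $J_p\preceq J$ and $J_p\to J$. For all large $p$ there is $c>0$ such that
\begin{equation}\label{eq:separate}
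|m(\theta)-m(\theta_0)|\ge c\,|\theta-\theta_0|\qquad\text{for all }\theta\in\Theta.
\end{equation}
\end{lemma}

\begin{proof}
Completing the square gives
\[
u'J_pu=\max_{a\in\R^p}\Big\{\Psi_{\theta_0}\Big(u,\sum_ia_if_i\Big)-|a|^2/p\Big\}\le u'Ju.
\]
Any bounded local $f$ is an $L^1(P_{\theta_0})$ limit of uniformly bounded linear combinations of patterns on the same sites. Along this approximation, $\nabla m_f(\theta_0)$ converges because the score of a cube containing these sites is integrable. The series for $\Sigma_{\theta_0}(f)$ converges by Assumption \ref{as:mix} and dominated convergence. So the supremum in \eqref{eq:variational} may be restricted to finite combinations of patterns. For a fixed combination the penalty $|a|^2/p$ tends to zero, and hence $J_p\to J$.

For large $p$, then, $G$ has rank $k$, and \eqref{eq:separate} holds in a neighborhood of $\theta_0$. The patterns determine the law of the field. So every other $\theta$ differs from $\theta_0$ in the mean of some pattern. By compactness, finitely many patterns separate $\theta_0$ from the complement of that neighborhood.
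\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lan}]
Write $\theta_h=\theta_0+h/\sqrt n$, and use the subscript $h$ for quantities evaluated at $\theta_h$. Fix an integer $r>k$.

\emph{Step 1: the score is nearly linear in $h$.} Let $u_1,\dots,u_k$ be the coordinate vectors. For a bounded local $f=(f^1,\dots,f^k)'$, define
\[
\delta(f)=\tr J-\sum_i\Psi_{\theta_0}(u_i,f^i),\qquad\Delta_n^f=(F_n-\E_0F_n)/\sqrt n.
\]
By \eqref{eq:variational}, $\delta(f)$ can be made arbitrarily small, and we take $\delta(f)\le1$. By \eqref{eq:square},
\begin{equation}\label{eq:approx}
\E_0|\Delta_n-\Delta_n^f|^2\to\delta(f).
\end{equation}
Each $\Delta_n^f$ is asymptotically normal, and $\cov_0\Delta_n\to J$. Letting $\delta(f)\to0$ therefore gives $\Delta_n\Rightarrow\normal(0,J)$.

The Jacobian $G_f$ of $m_f$ at $\theta_0$ is the limit of $\cov_0(\Delta_n^f,\Delta_n)$. So \eqref{eq:approx} also gives $\|G_f-J\|\le C\sqrt{\delta(f)}$. Uniformly for $|h|\le R$, we have $(F_n-\E_hF_n)/\sqrt n=\Delta_n^f-G_fh+o(1)$. Put
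\[
e_h=S_n(\theta_h)/\sqrt n-\Delta_n^f+Jh.
\]
Apply \eqref{eq:square} and \eqref{eq:onesided} at $\theta_h$, and use the continuity of $\theta\mapsto\Psi_\theta(u_i,f^i)$. Uniformly for $|h|\le R$, this yields
\[
\E_h|e_h|^2\le2\,|\tr J(\theta_h)-\tr J|+C_R\,\delta(f)+o(1).
\]
Since $\theta_0$ is a Lebesgue point of $\tr J$,
\begin{equation}\label{eq:ball}
\limsup_n\int_{|h|\le R}\E_h|e_h|^2\,dh\le C_R\,\delta(f).
\end{equation}

\emph{Step 2: proof of (i).} Define
\[
\psi(h)=\Big[L_n(\theta_h)\exp\big(-h'\Delta_n^f+\tfrac12h'Jh\big)\Big]^{1/r}.
\]
By Proposition \ref{prop:score}, $\nabla\psi=\psi\,e_h/r$. Let $U=\{|\Delta_n^f|\le M\}$. On $U$, and for $|h|\le R$, the exponential factor is bounded by $C_{M,R}$. By \eqref{eq:moments}, also $\E_h[|e_h|^{2r-2};U]\le C_{M,R}$. These constants do not depend on $f$.

Apply the first inequality in \eqref{eq:morrey} on the ball of radius $R$, and integrate over the data in $U$ against $\nu$. Since $\psi(0)^r=L_n(\theta_0)$, we obtain
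\begin{align*}
\E_0\Big[\sup_{|h|\le R}\Big|\frac{\psi(h)}{\psi(0)}-1\Big|^r;U\Big]
&\le C_{M,R}\int_{|h|\le R}\E_h\big[|e_h|^r;U\big]\,dh\\
&\le C_{M,R}\Big(\int_{|h|\le R}\E_h|e_h|^2\,dh\Big)^{1/2}.
\end{align*}
By \eqref{eq:ball}, the upper limit of the right side is at most $C_{M,R}\sqrt{\delta(f)}$. By \eqref{eq:approx}, $\limsup P_0(U^c)\le C/M^2$ with $C$ free of $f$. Choose first $M$ large and then $\delta(f)$ small, and use \eqref{eq:approx} to replace $\Delta_n^f$ by $\Delta_n$. This proves (i).

\emph{Step 3: the tails.} Choose $p$ so that \eqref{eq:separate} holds, and let $U_R=\{\sqrt n\,|s-m(\theta_0)|\le cR/2\}$ for $R\ge1$. Proposition \ref{prop:clt} gives $P_0(U_R^c)\le C/R^2$. Let $h$ range over the box $\sqrt n(\Theta-\theta_0)$. If $|h|\ge R$, then on $U_R$ we have $\sqrt n\,|s-m(\theta_h)|\ge c|h|/2$. Hence $P_h(U_R)\le C_a|h|^{-a}$ for every $a$. It follows that
\begin{equation}\label{eq:tail1}
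\E_0\Big[\int_{|h|\ge R}\frac{L_n(\theta_h)}{L_n(\theta_0)}\,dh;\ U_R\Big]\le\int_{|h|\ge R}P_h(U_R)\,dh\le C/R.
\end{equation}
Next tile the range of $h$ by boxes with sides in $[1/2,1]$. Apply the second inequality in \eqref{eq:morrey} to $L_n(\theta_h)^{1/r}$ on each box that meets $\{|h|\ge R+\sqrt k\}$, and add. By Cauchy--Schwarz and \eqref{eq:moments},
\begin{align}
\E_0\Big[\sup_{|h|\ge R+\sqrt k}\frac{L_n(\theta_h)}{L_n(\theta_0)};\ U_R\Big]
&\le C\int_{|h|\ge R}\E_h\big[1+|S_n(\theta_h)/\sqrt n|^r;\ U_R\big]\,dh\nonumber\\
&\le C\int_{|h|\ge R}P_h(U_R)^{1/2}\,dh\le C/R.\label{eq:tail2}
\end{align}

\emph{Step 4: proof of (ii) and (iii).} The likelihood ratio equals one at $h=0$, so \eqref{eq:tail2} shows that $\sqrt n(\hat\theta_n-\theta_0)$ is bounded in probability. On bounded sets, (i) approximates the log-likelihood uniformly by a strictly concave quadratic with maximizer $J^{-1}\Delta_n$. This proves (ii).

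The posterior density of $h$ is proportional to $\pi(\theta_h)L_n(\theta_h)/(\pi(\theta_0)L_n(\theta_0))$. By (i), \eqref{eq:tail1} and the tightness of $\Delta_n$, the $L^1(dh)$ distance between this function and $\exp(h'\Delta_n-h'Jh/2)$ tends to zero in probability. The integral of the latter function is bounded away from zero. Normalizing proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:enk}]
Take $p$ large enough that $J_p$ is nonsingular and \eqref{eq:separate} holds. In particular $p\ge k$. For smaller $p$, set $\epsilon_p=1$.

\emph{Step 1: the pilot.} By Chebyshev's inequality, applied conditionally on the parameter at which it is simulated, each pilot summary is within $n^{-0.44}$ of its mean except with probability $O(n^{-0.02})$. The same is true of $s(z)$. There are $O(\log^{k+1}n)$ summaries, so all these bounds hold with probability tending to one.

On that event, suppose $|\tilde\theta_i-\theta_0|\le2^{-i}$, as is true for $i=0$. Some grid point is within $2^{-i}/\log n$ of $\theta_0$, and $m$ is Lipschitz. Since $2^{-i}\ge n^{-0.4}$, for large $n$ we get
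\[
c\,|\tilde\theta_{i+1}-\theta_0|\le|m(\tilde\theta_{i+1})-m(\theta_0)|\le C2^{-i}/\log n+4n^{-0.44}\le c\,2^{-i-1}.
\]
By induction, $|\tilde\theta-\theta_0|\le n^{-0.4}$. Thus $n^{1/3}(\theta^{(j)}-\theta_0)=\xi_j+o_P(1)$.

\emph{Step 2: reduction to a normal regression.} Let $m_0=m(\theta_0)$, and define
\[
\varepsilon_0=\sqrt n\,(s(z)-m_0),\qquad\varepsilon_j=\sqrt n\,\big(s^{(j)}-m_0-G(\theta^{(j)}-\theta_0)\big).
\]
Because $m$ is $C^2$, its linearization error is $O_P(n^{-2/3})=o_P(n^{-1/2})$. The simulations are independent given the $\theta^{(j)}$. By Proposition \ref{prop:clt}, the variables $\varepsilon_0$, $\varepsilon_j$ and $\xi_j$ therefore converge jointly to independent centered normal vectors with covariances $\Sigma$, $\Omega$ and $\mathbf I$.

Put $K=J_p^{-1}G'\Omega^{-1}$. Choose a $(p-k)\times p$ matrix $W$ with $WG=0$ and $W\Omega W'=\mathbf I$. Then
\[
KG=\mathbf I,\qquad K\Omega K'=J_p^{-1},\qquad K\Omega W'=0.
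\]
The affine map $s\mapsto\big(n^{1/3}K(s-m_0),\ \sqrt n\,W(s-m_0)\big)$ is invertible. It sends $s^{(j)}$ to $a_j=(\xi_j+o_P(1),W\varepsilon_j)$, and $s(z)$ to $a_0=(o_P(1),W\varepsilon_0)$. Define the responses
\[
y_j=\sqrt n\,\big(\theta^{(j)}-\theta_0-K(s^{(j)}-m_0)\big)=-K\varepsilon_j.
\]
The gain in \eqref{eq:update} is the least-squares slope of $\theta^{(j)}$ on $s^{(j)}$. Let $\widehat B$ be the least-squares slope of $y_j$ on $a_j$, fitted with an intercept. Affine invariance of least squares gives the exact identity
\[
\sqrt n\,(\theta^{(j)}_{\mathrm a}-\theta_0)=K\varepsilon_0+y_j+\widehat B(a_0-a_j).
\]
So on the scale of $h$, the mean of $\widehat\Pi_n$ is $K\varepsilon_0$ plus the fitted value $\hat y$ at $a_0$. Its covariance $\widehat V$ is the sample covariance of the residuals.

\emph{Step 3: the ensemble error.} In the limit, the $a_j$ are iid $\normal_p(0,\mathbf I)$, the $y_j$ are iid $\normal_k(0,J_p^{-1})$, and $a_0$ is centered with covariance at most $\mathbf I$. All of these are independent. Standard normal regression theory now applies. Given the regressors, $\hat y\sim\normal(0,\ell J_p^{-1})$, where
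\[
\ell=\frac1N+(a_0-\bar a)'\Big(\sum_j(a_j-\bar a)(a_j-\bar a)'\Big)^{-1}(a_0-\bar a),\qquad\E\ell\le\frac1N+\frac{p(1+1/N)}{N-p-2}\le\frac{Cp}N.
\]
Also $(N-1)J_p^{1/2}\widehat VJ_p^{1/2}$ is a standard $k\times k$ Wishart matrix with $N-p-1$ degrees of freedom. Hence
\[
\E|J_p^{1/2}\hat y|^2\le\frac{Ckp}N,\qquad\E\|J_p^{1/2}\widehat VJ_p^{1/2}-\mathbf I\|_F^2\le\frac{k(k+1)}{N-1}+\frac{kp^2}{(N-1)^2}\le\frac{Ckp}N.
\]
We have $\tv(\normal(\mu,V),\normal(0,\mathbf I))\le C(|\mu|+\|V-\mathbf I\|_F)$. This follows from Pinsker's inequality if $\|V-\mathbf I\|_F\le1/2$, and is trivial otherwise. The total variation distance is bounded, and it is almost surely continuous as a function of the regression data. So its expectation passes to the limit, and on the scale of $h$,
\[
\limsup_n\E\,\tv\big(\widehat\Pi_n,\normal(K\varepsilon_0,J_p^{-1})\big)\le C\sqrt{kp/N}.
\]

\emph{Step 4: the loss from summarizing.} Since $\cov_0(\varepsilon_0,\Delta_n)=G$ and $\Sigma\preceq\Omega$,
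\[
\E_0|\Delta_n-G'\Omega^{-1}\varepsilon_0|^2\to\tr\big(J-2J_p+G'\Omega^{-1}\Sigma\,\Omega^{-1}G\big)\le\tr(J-J_p).
\]
Recall that $K\varepsilon_0=J_p^{-1}G'\Omega^{-1}\varepsilon_0$. By Lemma \ref{lem:patterns},
\[
\epsilon_p(\theta_0):=\limsup_n\E_0\,\tv\big(\normal(K\varepsilon_0,J_p^{-1}),\ \normal(J^{-1}\Delta_n,J^{-1})\big)\to0\qquad(p\to\infty).
\]
Theorem \ref{thm:lan}(iii) and the triangle inequality now give \eqref{eq:main}.

Finally take $N=p^2$. As $p\to\infty$, the left side of \eqref{eq:main} tends to zero for almost every $\theta_0$, and it is at most one. The reverse Fatou lemma in $n$ and dominated convergence in $p$ give \eqref{eq:bayes}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
By the chain rule, the Kullback--Leibler divergence between the two joint laws of the data and the simulations is at most $(N+1)n/(2nN)\le1$. By Pinsker's inequality, the two laws share a common part of mass at least $1-2^{-1/2}>0.29$.

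With probability tending to one, $|\bar z|\le1/2$. On that event the posteriors are $\normal(\bar z-b,1/n)$ up to $o(1)$. Their distance from each other is $2\Phi(1/(2\sqrt N))-1+o(1)\ge0.35/\sqrt N$, where $\Phi$ is the standard normal distribution function. By the triangle inequality on the common part, the two expected errors sum to at least $0.1/\sqrt N$ for large $n$.
\end{proof}

\section*{References}
\footnotesize
\begin{list}{}{\leftmargin1.5em\itemindent-1.5em\itemsep0pt}
\item Beaumont, M.~A., Zhang, W., and Balding, D.~J. (2002). Approximate Bayesian computation in population genetics. \emph{Genetics}, 162.
\item Bickel, P.~J. and Ritov, Y. (1996). Inference in hidden Markov models I: Local asymptotic normality in the stationary case. \emph{Bernoulli}, 2.
\item Bickel, P.~J., Ritov, Y., and Ryd\'en, T. (1998). Asymptotic normality of the maximum-likelihood estimator for general hidden Markov models. \emph{Annals of Statistics}, 26.
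\item Carrasco, M. and Florens, J.-P. (2014). On the asymptotic efficiency of GMM. \emph{Econometric Theory}, 30.
\item Cheng, X., Sanz-Alonso, D., and Waniorek, N. (2026). Time-uniform accuracy of ensemble Kalman filters with localization. arXiv:2609.23927.
\item Comets, F. and Gidas, B. (1992). Parameter estimation for Gibbs distributions from partially observed data. \emph{Annals of Applied Probability}, 2.
\item de Gunst, M. and Shcherbakova, O. (2008). Asymptotic behavior of Bayes estimators for hidden Markov models with application to ion channels. \emph{Mathematical Methods of Statistics}, 17.
\item Douc, R., Moulines, E., Olsson, J., and van Handel, R. (2011). Consistency of the maximum likelihood estimator for general hidden Markov models. \emph{Annals of Statistics}, 39.
\item Douc, R., Moulines, E., and Ryd\'en, T. (2004). Asymptotic properties of the maximum likelihood estimator in autoregressive models with Markov regime. \emph{Annals of Statistics}, 32.
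\item Drovandi, C., Everitt, R.~G., Golightly, A., and Prangle, D. (2022). Ensemble MCMC: Accelerating pseudo-marginal MCMC for state space models using the ensemble Kalman filter. \emph{Bayesian Analysis}, 17.
\item Duffield, S. and Singh, S.~S. (2022). Ensemble Kalman inversion for general likelihoods. \emph{Statistics \& Probability Letters}, 187.
\item El Alaoui, A. and Montanari, A. (2019). On the computational tractability of statistical estimation on amenable graphs. arXiv:1904.03313.
\item Finke, A. and Singh, S.~S. (2017). Approximate smoothing and parameter estimation in high-dimensional state-space models. \emph{IEEE Transactions on Signal Processing}, 65.
\item Gallant, A.~R. and Long, J.~R. (1997). Estimating stochastic differential equations efficiently by minimum chi-squared. \emph{Biometrika}, 84.
\item Hairer, M. and Mattingly, J.~C. (2011). Yet another look at Harris' ergodic theorem for Markov chains. In \emph{Seminar on Stochastic Analysis, Random Fields and Applications VI}. Birkh\"auser.
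\item Ibragimov, I.~A. and Has'minskii, R.~Z. (1981). \emph{Statistical Estimation: Asymptotic Theory}. Springer.
\item Jensen, J.~L. and Petersen, N.~V. (1999). Asymptotic normality of the maximum likelihood estimator in state space models. \emph{Annals of Statistics}, 27.
\item Jiang, J. (2013). The subset argument and consistency of MLE in GLMM: Answer to an open problem and beyond. \emph{Annals of Statistics}, 41.
\item Katzfuss, M., Stroud, J.~R., and Wikle, C.~K. (2020). Ensemble Kalman methods for high-dimensional hierarchical dynamic space-time models. \emph{Journal of the American Statistical Association}, 115. arXiv:1704.06988.
\item Le Cam, L. and Yang, G.~L. (1988). On the preservation of local asymptotic normality under information loss. \emph{Annals of Statistics}, 16.
\item Li, W. and Fearnhead, P. (2018). Convergence of regression-adjusted approximate Bayesian computation. \emph{Biometrika}, 105.
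\item Mardia, K.~V. and Marshall, R.~J. (1984). Maximum likelihood estimation of models for residual covariance in spatial regression. \emph{Biometrika}, 71.
\item Ning, N. and Ionides, E.~L. (2023). Iterated block particle filter for high-dimensional parameter learning: Beating the curse of dimensionality. \emph{Journal of Machine Learning Research}, 24(82).
\item Nott, D.~J., Marshall, L., and Ngoc, T.~M. (2012). The ensemble Kalman filter is an ABC algorithm. \emph{Statistics and Computing}, 22.
\item Rebeschini, P. and van Handel, R. (2015a). Can local particle filters beat the curse of dimensionality? \emph{Annals of Applied Probability}, 25.
\item Rebeschini, P. and van Handel, R. (2015b). Phase transitions in nonlinear filtering. \emph{Electronic Journal of Probability}, 20.
\item Wood, S.~N. (2010). Statistical inference for noisy nonlinear ecological dynamic systems. \emph{Nature}, 466.
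\end{list}

\end{document}
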